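\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\bbP}{\mathbb P}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bx}{\mathbf x}
\newcommand{\gep}{\varepsilon}
\newcommand{\tm}{t^n_{\mathrm{mix}}}
\newcommand{\Tm}{T^n_{\mathrm{mix}}}
\newcommand{\Ts}{T^n_{\mathrm{sep}}}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\gap}{\mathrm{gap}}

\title{Sharp pre-cutoff for product chains, by coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lacoin proved that $n$-fold product chains have pre-cutoff with ratio at most $2$, in total variation and in separation, and that the ratio $2$ is attained. This note gives a short, self-contained proof. The total-variation bound, first obtained from an estimate on the Hellinger distance, follows here from Chebyshev's inequality and one coupling.
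\end{abstract}

\maketitle

\section{Introduction}

For each $n$, let $X^n$ be an irreducible continuous-time Markov chain on a finite set $\Omega_n$ with at least two points. Write $P^n_t$ for its semigroup and $\pi_n$ for its invariant law. Its worst-case total-variation and separation distances to equilibrium are
\begin{equation}
d_n(t):=\max_{x}\|P^n_t(x,\cdot)-\pi_n\|_{TV},\qquad
d^{\sep}_n(t):=1-\min_{x,y}\frac{P^n_t(x,y)}{\pi_n(y)}.
\end{equation}
Both are continuous, non-increasing functions of $t$, with values in $[0,1]$ and limit $0$. Since $\|\nu-\pi\|_{TV}=\sum_y(\pi(y)-\nu(y))_+$, the first never exceeds the second.

For $a\in(0,1)$, set $\tm(a):=\inf\{t\ge0 : d_n(t)<a\}$. The sequence has \emph{cutoff} when $\tm(\gep)/\tm(1-\gep)\to1$ for every $\gep\in(0,1/2]$, and \emph{pre-cutoff} when the upper limit of this ratio is bounded uniformly in $\gep$. The definitions for separation are analogous.

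\medskip

The study of cutoff goes back to Diaconis and Shahshahani \cite{DS} and to Aldous and Diaconis \cite{AD}. For reversible chains with spectral gap $\gap_n$, Peres suggested that the necessary condition
\begin{equation}\label{H}
\lim_{n\to\infty}\gap_n\times\tm(1/4)=\infty \tag{H}
\end{equation}
should also be sufficient in natural cases. Examples of Aldous and of Pak show that some restriction is needed (see \cite[Chapter 18]{LPW}, and \cite{PS} for a recent non-equilibrium variant of \eqref{H} which does imply cutoff). One might hope that it is enough to restrict to chains
\begin{equation}
Y^n(t):=(X^n_1(t),\dots,X^n_n(t))
\end{equation}
made of $n$ independent copies of $X^n$. Lacoin \cite{L} showed that for reversible $X^n$ the mixing-time ratio of $Y^n$ is asymptotically at most $2$, in both distances, but that it can converge to $2$ even when $X^n$ has cutoff.

\medskip

The hardest part of his result is the bound $2$ in total variation. Following a suggestion of Peres, he passes to the Hellinger distance $d^H$, which tensorizes, and proves that $d^H(2t)\le 7d^H(t)^{5/4}$. This takes a truncation of the density at time $t$, a second one at time $2t$, and $\ell_1$ and $\ell_\infty$ operator bounds. Chen and Kumagai \cite{CK1,CK2} developed the Hellinger approach for general products, and analysed a family of variants of Lacoin's example. As we recall, their work also contains a submultiplicativity inequality for a multiple of $d^H$. Such an inequality can replace Lacoin's estimate, and so can the theorem of \cite{Co} that a Markov kernel contracts convex divergences at least as much as it contracts total variation. Each of these routes requires a contraction inequality for an auxiliary distance, its tensorization, and its comparison with total variation in both directions.

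\medskip

In this note we show that no auxiliary distance is needed. Suppose that at time $t$ the product of $n$ copies is at distance at most $1-\gep$ from equilibrium. Then, by Chebyshev's inequality, a product of $o(n)$ copies is already mixed at time $t$. We use this fact twice. A first period of length $t$ couples all but $o(n)$ of the coordinates with equilibrium, and a second period mixes the remaining ones. Section \ref{sec:pre} gives the details. In Section \ref{sec:ex} we analyse Lacoin's example, treating both chains and both distances with a single estimate.

\section{The factor two for product chains}\label{sec:pre}

Let $D_n$, $D^{\sep}_n$, $\Tm$ and $\Ts$ be the distances and mixing times of $Y^n$. It is useful to let the number of copies vary. We write $\Delta_k(t)$ and $\Delta^{\sep}_k(t)$ for the two distances of the chain made of $k$ independent copies of $X^n$, so that
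\[
\Delta_0=0,\qquad \Delta_1=d_n,\qquad \Delta_n=D_n.
\]
From now on we drop the index $n$ from $\Omega_n$, $P^n_t$ and $\pi_n$.

\begin{proposition}\label{prop:pre}
If $\gep\in(0,1/2]$ and $n>1024\,\gep^{-7}$, then
\begin{equation}
\Tm(\gep)\le 2\,\Tm(1-\gep)\qquad\text{and}\qquad \Ts(\gep)\le 2\,\Ts(1-\gep).
\end{equation}
\end{proposition}

These times are positive, because $D^{\sep}_n(0)\ge D_n(0)\ge 1-2^{-n}>1-\gep$. Hence every sequence $Y^n$ satisfies
\begin{equation}\label{ratio}
\limsup_{n\to\infty}\frac{\Tm(\gep)}{\Tm(1-\gep)}\le2,\qquad
\limsup_{n\to\infty}\frac{\Ts(\gep)}{\Ts(1-\gep)}\le2.
\end{equation}
This is \cite[Proposition 2.1]{L}, without the assumption of reversibility.

\subsection{Proof of Proposition \ref{prop:pre} in separation}

This case is easy, and we follow \cite{L}. The minimum in the definition of separation factorizes over the coordinates, so
\begin{equation}\label{sepprod}
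\Delta^{\sep}_k(t)=1-(1-d^{\sep}_n(t))^k.
\end{equation}
Take $t:=\Ts(1-\gep)$ and $\sigma:=d_n^{\sep}(t)$. Then $\gep\le(1-\sigma)^n\le e^{-n\sigma}$, which gives $\sigma\le 1/(\gep n)$. Let $\Pi$ be the matrix all of whose rows equal $\pi$. The matrix $P_t-(1-\sigma)\Pi$ has nonnegative entries, and hence so does its square $P_{2t}-(1-\sigma^2)\Pi$. Thus $d_n^{\sep}(2t)\le\sigma^2$, and \eqref{sepprod} yields
\[
D_n^{\sep}(2t)\le n\sigma^2\le \frac1{\gep^2n}<\gep.
\]
Therefore $\Ts(\gep)\le2t$. \qed

\subsection{Proof of Proposition \ref{prop:pre} in total variation}

The following lemma makes the argument of the introduction quantitative.

\begin{lemma}\label{lem:key}
Suppose that $D_n(t)\le1-\gep$. Then
\begin{align}
\Delta_k(t)&\le 2\sqrt{k/(\gep n)} &&\text{for all } 0\le k\le n,\label{few}\\
D_n(s+t)&\le 4\sqrt{d_n(s)/\gep} &&\text{for all } s\ge0.\label{two}
\end{align}
\end{lemma}

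To deduce the proposition, take $s=t=\Tm(1-\gep)$. By \eqref{few} with $k=1$ we have $d_n(t)\le2/\sqrt{\gep n}$, so \eqref{two} gives
\[
D_n(2t)\le\Big(\frac{1024}{\gep^3n}\Big)^{1/4}<\gep.
\]
Therefore $\Tm(\gep)\le 2t$.

\begin{proof}[Proof of Lemma \ref{lem:key}]
For \eqref{few} we may assume that $k\ge1$ and $\delta:=\Delta_k(t)>0$. Choose $\bx\in\Omega^k$ and $A\subset\Omega^k$ with
\[
P_t^{\otimes k}(\bx,A)-\pi^{\otimes k}(A)=\delta.
\]
Among the $n$ coordinates, form $m:=\lfloor n/k\rfloor\ge n/(2k)$ disjoint blocks of size $k$. Start each block from $\bx$, and the leftover coordinates anywhere. Let $F$ be the fraction of blocks whose configuration lies in $A$. Its mean is $\pi^{\otimes k}(A)+\delta$ at time $t$, and $\pi^{\otimes k}(A)$ at equilibrium. In both cases the blocks are independent, so its variance is at most $1/(4m)$. By Chebyshev's inequality, the event $\{F>\pi^{\otimes k}(A)+\delta/2\}$ has probability at least $1-1/(m\delta^2)$ at time $t$, and at most $1/(m\delta^2)$ at equilibrium. Hence
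\[
1-\gep\ge D_n(t)\ge1-\frac2{m\delta^2}\ge 1-\frac{4k}{n\delta^2},
\]
which is \eqref{few}.

\medskip

For \eqref{two}, fix $\bx\in\Omega^n$. Let $(U_i,V_i)_{1\le i\le n}$ be independent pairs, the $i$-th being an optimal coupling of $P_s(x_i,\cdot)$ and $\pi$. The number $K:=\#\{i:U_i\ne V_i\}$ of disagreements satisfies $\bbE[K]\le n\,d_n(s)$. By the semigroup property and the invariance of $\pi$,
\[
P^{\otimes n}_{s+t}(\bx,\cdot)-\pi^{\otimes n}
=\bbE\big[P_t^{\otimes n}(U,\cdot)-P_t^{\otimes n}(V,\cdot)\big].
\]
For fixed $U$ and $V$, the two product measures on the right have the same $i$-th factor whenever $U_i=V_i$. Deleting these common factors does not change their total-variation distance. What remains are two time-$t$ laws of the product of $K$ copies, each within $\Delta_K(t)$ of $\pi^{\otimes K}$. The triangle inequality, \eqref{few} and Jensen's inequality now give
\[
\|P^{\otimes n}_{s+t}(\bx,\cdot)-\pi^{\otimes n}\|_{TV}
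\le 2\,\bbE[\Delta_K(t)]
\le 4\sqrt{\frac{\bbE[K]}{\gep n}}
\le 4\sqrt{\frac{d_n(s)}{\gep}}.\qedhere
\]
\end{proof}

\begin{remark}
Both tools are classical. The first is the method of distinguishing statistics \cite[Section 7.3]{LPW}. The second is the coupling proof of submultiplicativity \cite[Section 4.4]{LPW}, except that we keep track of the number of coordinates on which the coupling fails.
\end{remark}

\begin{remark}
Lemma \ref{lem:key} holds for every $n$, and \eqref{two} implies
\[
\Tm(\gep)-\Tm(1-\gep)\le\tm(\gep^3/16).
\]
Thus the mixing window of the product is at most a mixing time of one factor.
\end{remark}

\section{A product without cutoff}\label{sec:ex}

\subsection{The chain}

We use the chain of \cite{L}, which is modelled on Aldous's example. Let $n\ge2$, $\Omega:=\{0,\dots,2n\}$, $C:=2n$ and $\eta:=2^{-n^2}$. There are two kinds of jumps.
\begin{itemize}
\item \emph{Forward jumps.} From $x\notin\{n,C\}$, the chain moves to $x+1$ at rate $1$. From $n$, it moves to $n+1$ at rate $1/n$, and takes a shortcut to $C$ at rate $1-1/n$.
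\item \emph{Backward jumps.} From $x\ge1$, it moves to $x-1$ at rate $\eta$. From $C$, it also moves to $n$ at rate $(n-1)\eta^n$.
\end{itemize}
Detailed balance holds on every edge for the law $\pi$ given by
\begin{equation}\label{pi}
\frac{\pi(x)}{\pi(C)}=\begin{cases} n\,\eta^{2n-x}&\text{if }x\le n,\\ \eta^{2n-x}&\text{if }x>n,\end{cases}
\end{equation}
so this chain $X^n$ is reversible.

\begin{proposition}\label{prop:ex}
In total variation and in separation:
\begin{itemize}
\item[(i)] $X^n$ has cutoff at time $n$;
\item[(ii)] $Y^n$ has no cutoff, and more precisely
\begin{equation}\label{limits}
\lim_{n\to\infty}\frac{\Tm(a)}n=\lim_{n\to\infty}\frac{\Ts(a)}n=
\begin{cases}2&\text{if }0<a<1-e^{-1},\\ 1&\text{if }1-e^{-1}<a<1.\end{cases}
\end{equation}
\end{itemize}
\end{proposition}

This is \cite[Proposition 3.1]{L}.\footnote{We have corrected three misprints of the arXiv text: the ratio in \eqref{ratio} appears there upside down, the two ranges in \eqref{limits} are interchanged, and the rate printed for the jump from $C$ to $n$ is not the one imposed by reversibility.}

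\begin{remark}
Taking $\gep<e^{-1}$ shows that the constant $2$ in \eqref{ratio} cannot be lowered. Moreover $Y^n$ satisfies \eqref{H}. Indeed it has the same gap as $X^n$, and the standard bound $e^{-t\,\gap_n}\le2d_n(t)$ at $t=2n$ gives $n\,\gap_n\to\infty$.
\end{remark}

The mechanism is that a coordinate started from $0$ reaches $C$ at time about $n$ if it takes the shortcut, and about $2n$ otherwise. All $n$ coordinates take the shortcut with probability close to $e^{-1}$. As in \cite{L}, we neglect backward jumps, and we use the symmetry of $P_t(x,y)/\pi(y)$ to control separation. The saving is that we only bound separation from above and total variation from below: the two bounds match, for any number $k\le n$ of copies.

\subsection{Proof of Proposition \ref{prop:ex}}

Let $\widetilde P_t$ be the semigroup of the chain with the backward jumps removed. Until it is absorbed at $C$, this chain jumps at the times of a rate-one Poisson process $(N_t)$, independent of its route. From $0$, absorption takes $n+1$ jumps with probability $1-1/n$, and $2n$ jumps otherwise. From $0<x\le n$, both routes are shorter and have the same probabilities as before. From $x>n$, absorption takes fewer than $n$ jumps. Hence
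\begin{equation}\label{absorb}
\min_x\widetilde P_t(x,C)=\widetilde P_t(0,C)=1-q_n(t),
\end{equation}
where
\[
q_n(t):=\Big(1-\frac1n\Big)\bbP(N_t\le n)+\frac1n\,\bbP(N_t<2n).
\]

\begin{lemma}\label{lem:ex}
As $n\to\infty$, uniformly in $1\le k\le n$ and $t\in[1,3n]$, both $\Delta_k(t)$ and $\Delta_k^{\sep}(t)$ are equal to $1-(1-q_n(t))^k+o(1)$.
\end{lemma}

\begin{proof}
Set $r:=3n^2\eta$. The total rate of backward jumps from any state is at most $n\eta$. Running the two chains together until the first such jump, and using \eqref{pi} for the second bound, we get
\begin{equation}\label{errors}
|P_t(x,y)-\widetilde P_t(x,y)|\le r\quad\text{for all }x,y,\qquad\quad 1-\pi(C)\le r.
\end{equation}

We claim that $d_n^{\sep}(t)\le q_n(t)+r$ for large $n$. By reversibility it is enough to bound $P_t(x,y)/\pi(y)$ from below when $x\le y$. If $y=C$, this ratio is at least $1-q_n(t)-r$, by \eqref{absorb} and \eqref{errors}. If $y<C$, then
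\[
\widetilde P_t(x,y)\ge\frac1n\,\bbP(N_t=y-x)\ge\frac{e^{-3n}}{n\,(2n)!}\ge 2r
\]
for large $n$, since $\log (2n)!=o(n^2)$. By \eqref{errors} it follows that $P_t(x,y)\ge r\ge\pi(y)$, and the claim is proved.

Now start $k$ copies from $0$ and consider the event that all of them are at $C$. Together with \eqref{sepprod}, this gives
\[
\pi(C)^k-P_t(0,C)^k\le\Delta_k(t)\le\Delta_k^{\sep}(t)=1-(1-d_n^{\sep}(t))^k.
\]
The map $u\mapsto u^k$ is increasing and $k$-Lipschitz on $[0,1]$. So the leftmost term is at least $1-(1-q_n(t))^k-2kr$, by \eqref{absorb} and \eqref{errors}, and the rightmost is at most $1-(1-q_n(t))^k+kr$, by the claim. Finally $kr\le nr\to0$.
\end{proof}

It remains to evaluate $q_n(sn)$ for fixed $s>0$. By the law of large numbers, $N_{sn}/n\to s$ in probability, so $q_n(sn)\to1$ if $s<1$. If $s>1$, Markov's inequality gives
\[
\bbP(N_{sn}\le n)\le s^n\,\bbE\big[s^{-N_{sn}}\big]=(se^{1-s})^n=o(1/n).
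\]
Hence $nq_n(sn)$ tends to $1$ if $1<s<2$, and to $0$ if $s>2$. We apply Lemma \ref{lem:ex} with $k=1$ and $k=n$, using monotonicity in time when $s>3$, and obtain
\[
d_n(sn)\to\begin{cases}1&\text{if }s<1,\\0&\text{if }s>1,\end{cases}
\qquad\quad
D_n(sn)\to\begin{cases}1&\text{if }s<1,\\1-e^{-1}&\text{if }1<s<2,\\0&\text{if }s>2,\end{cases}
\]
with the same limits for $d_n^{\sep}$ and $D_n^{\sep}$. This proves (i) and (ii). \qed

\end{document}
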